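\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\begin{document}
\title[Non-commutative $Q$-systems at all nodes]
{Non-commutative $Q$-systems at all nodes: zigzag paths and Laurent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Kedem showed that the first variable of the $A_r$ $Q$-system
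remains a positive Laurent polynomial when the weights of its path models become
free non-commuting variables. They asked what the variables at the other nodes
should be, and what replaces the Lindstr\"om--Gessel--Viennot theorem. We answer
both questions for their model. Every quasi-Wronskian, at every time, is a
cancellation-free sum over zigzag paths. The cluster variable at each node is an
irreducible matrix, which can be chosen with positive Laurent entries and with size
equal to its distance from the initial data and the boundary. No smaller size is
possible. In particular, scalar Laurent variables exist at all times exactly at the
two end nodes. We also find all rational functions that are Laurent in every set of
initial data, and we show that for $r\ge2$ no reordering of the $Q$-system has the
Laurent property in free variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

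\subsection{Positivity and non-commuting weights}
The $A_r$ $Q$-system is the recursion
\begin{equation}\label{Q}
R_{i,n+1}R_{i,n-1}=R_{i,n}^2+R_{i+1,n}R_{i-1,n}\qquad(1\le i\le r,\ n\in\Z),
\end{equation}
with $R_{0,n}=R_{r+1,n}=1$. Each Motzkin path $\bm=(m_1,\dots,m_r)\in\Z^r$, with
$|m_{j+1}-m_j|\le1$, selects initial data at the points of
$$\cC_\bm=\{(j,m_j),\,(j,m_j+1):\ 1\le j\le r\}.$$
All the $R_{i,n}$ are positive Laurent polynomials in these data \cite{DFK3}. The
proof has two steps. The first identifies $R_{1,n}$ with a partition function of
paths. The second writes $R_{i,n}$ as a discrete Wronskian of the $R_{1,n}$ and
applies the Lindstr\"om--Gessel--Viennot theorem.

In \cite{DFK}, Di Francesco and Kedem carried out the first step with non-commuting
weights $y_1(\bm),\dots,y_{2r+1}(\bm)$. They obtained a sequence $R_n$ such that
$R_nR_{m_1}^{-1}$ is a positive Laurent polynomial in the weights for $n\ge m_1$.
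They also expressed the weights as monomials in the quasi-Wronskians $\Delta_{i,n}$
of this sequence. The second step was left open, except for $r=1$. Sections 7 and 8
of \cite{DFK} ask for a non-commutative Lindstr\"om--Gessel--Viennot theorem and for
a definition of the cluster variables at the nodes $i>1$.

\subsection{Wronskian matrices}
Let $A$ be a ring and $t$ a central variable. We identify a sequence
$(R_n)_{n\in\Z}$ in $A$ with $R=\sum_nR_nt^n$, and write $f_v$ for the coefficient of
$t^v$ in a series $f$. The Wronskian matrix of \cite{DFK}, with its columns in reverse
order, is
$$H_{i,n}=(R_{n-u+v})_{0\le u,v<i}.$$
Matrices act on row vectors, so kernels and cokernels are left modules. Thus $H_{i,n}$
is the map $p\mapsto((pR)_n,\dots,(pR)_{n+i-1})$ on polynomials of degree less than
$i$. The quasi-Wronskian $\Delta_{i+1,n}$ is the Schur complement of $H_{i,n-1}$ in
$H_{i+1,n}$. In other words,
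\begin{equation}\label{delta}
\Delta_{i+1,n}=(pR)_{n+i},\quad\text{where}\quad p(0)=1,\ \deg p\le i,\
(pR)_v=0\ \ (n\le v<n+i).
\end{equation}

We call $R$ a \emph{solution} if all the $H_{r+1,n}$ are invertible and $aR=0$ for
some polynomial $a$ of degree $r+1$ with $a(0)=1$ and invertible leading coefficient.
This is the truncation $\Delta_{r+2,n}=0$ of \cite{DFK}. When $aR=0$, consecutive
matrices $H_{r+1,n}$ differ by an invertible companion matrix. Any $2r+2$ consecutive
terms extend uniquely to a solution, provided the two matrices $H_{r+1,n}$ formed from
them are invertible.

Two square matrices $X,Y$ are \emph{equivalent}, or stably associated, if
$X\oplus1=U(Y\oplus1)V$ for invertible $U,V$ and identity blocks of suitable sizes. We
write $X\sim Y$. Two injective square matrices with isomorphic cokernels are equivalent
\cite[\S0.5]{Cohn}.

Let $\cL_\bm$ be the complex group algebra of the free group on $R_{m_1}$ and the
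$y_j(\bm)$. We call its elements \emph{Laurent polynomials}, and the elements of the
group \emph{words}. A Laurent polynomial is \emph{positive} if it is a sum of words.
All the rings $\cL_\bm$ lie in one free skew field $\cA$ (Section \ref{rings}).

\subsection{Example: the middle node of $A_3$}
Take $r=3$ and $\bm=(0,0,0)$, and put
$$Y=y_4y_3^{-1},\qquad E=(y_5+y_6)y_4,\qquad G=y_3^{-1}(1+y_2y_1^{-1})y_3^{-1}.$$
We shall see that, over $\cL_\bm$,
\begin{equation}\label{ex}
H_{2,3}=\begin{pmatrix}R_3&R_4\\R_2&R_3\end{pmatrix}\ \sim\
\begin{pmatrix}1+Y+EG&Ey_3^{-1}\\y_4G&1+Y\end{pmatrix}.
\end{equation}
For commuting weights the determinant on the right is $(1+Y)^2+EG$, which is $R_{2,3}$
up to a monomial. One might hope to order its eight terms so as to obtain a
non-commutative $R_{2,3}$. However, the matrix \eqref{ex} vanishes entirely at
$y_2=-y_1$, $y_4=-y_3$, $y_6=-y_5$. Its cokernel therefore needs two generators, and
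it is not equivalent to any single Laurent polynomial.

\subsection{Results and earlier work}
For $1\le i\le r$ and $n\in\Z$, define
\begin{equation}\label{s}
s_\bm(i,n)=\min\Big\{\,i,\ r+1-i,\ \min_{(j,n')\in\cC_\bm}\max(|i-j|,|n-n'|)\Big\}.
\end{equation}
The following theorem summarizes our main results.

\begin{thm}\label{main}
Let $\bm$ be a Motzkin path, $1\le i\le r$, $n\in\Z$ and $s=s_\bm(i,n)$.
\begin{enumerate}
\item As a series in $y_{2i}$, the quasi-Wronskian $\Delta_{i+1,n}$ is an explicit sum
of distinct words, indexed by zigzag paths. The sign of a word is $(-1)^{e-1}$, where
$e$ is its degree in $y_{2i}$.
\item $H_{i,n}$ is equivalent to an $s\times s$ matrix of positive Laurent polynomials.
\item Suppose $s>0$. For $N\times N$ matrix weights, $\det H_{i,n}$ is irreducible for
every $N$, and these determinants determine $H_{i,n}$ up to equivalence.
\item Let $Z$ be a square matrix over $\cL_\bm$, invertible over $\cA$, which is
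singular at all matrix weights where $H_{i,n}$ is singular. Then $Z$ has size at least
$s$.
\end{enumerate}
\end{thm}

So the non-commutative cluster variable at $(i,n)$ is the equivalence class of
$H_{i,n}$, and by (3) no other choice has the right determinants. By (2) and (4), it is
a scalar for all $n$ if and only if $i=1$ or $i=r$.

Non-commutative Laurent positivity is known for Kontsevich's rank two recursions
\cite{DFKK,LS,Ru}, for marked surfaces \cite{BR,BHR}, and for the $A_1$ $T$-system
\cite{DF}. In all these cases the variables are scalars. Quasi-determinantal
coordinates in higher rank are developed in \cite{GK}, and quasi-determinantal solutions
of discrete Toda equations in \cite{BRRS}. We know of no earlier form of Theorem
\ref{main} for free weights.

Several of our tools are classical. The inverse problem of Section \ref{sec2} is solved
in \cite{GSV} for commuting weights, and in \cite{GKLLRT,DFK} by quasi-determinants. We
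reprove it because we need to know exactly which matrices must be inverted. The
reduction of Section \ref{sec3} is of Wiener--Hopf type, and it is modelled on the
Geronimo--Case--Borodin--Okounkov formula \cite{BO}. Lemma \ref{window} reflects the
square blocks of the Pad\'e table \cite{Gr}. For commuting variables, irreducibility is
studied in \cite{KMT}, and Theorem \ref{upper} has its model in \cite{GLS}. Our
factorization arguments rest on \cite{Cohn,HKV}. Non-commutative divisors are also the
subject of \cite{Ra}, which we do not use.

\subsection{Plan of the paper}
Section \ref{sec2} attaches two continued fractions to each node and proves that they
are positive in both directions of time. Section \ref{sec3} derives parts (1) and (2) of
Theorem \ref{main} from them, and Section \ref{sec4} proves parts (3) and (4). In Section
\ref{sec5} we compute the intersection of the rings $\cL_\bm$. In Section \ref{sec6} we
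leave the path model and rule out the direct analogues of Kontsevich's recursion for
$r\ge2$.

\section{Continued fractions and initial data}\label{sec2}

\subsection{The upper and lower fractions}
Fix $\bm$. Set $m_{r+1}=m_r$, and $\epsilon_j=m_j-m_{j-1}$ for $2\le j\le r+1$. Let
$\rho,y_1,\dots,y_{2r+1}$ be invertible elements of a ring $A$, and put
$$c_j=ty_{2j-1},\qquad w_j=ty_{2j-2},\qquad
\eta_j=0,\ -w_j,\ c_j^{-1}w_j\quad\text{for }\epsilon_j=0,\ 1,\ -1.$$
Every fraction below is read twice, in $A((t))$ and in $A((t^{-1}))$. The two readings
carry the superscripts $+$ and $-$.

The \emph{upper fractions} $E_j$ are defined by
\begin{equation}\label{E}
E_{r+1}=0,\qquad J_j=(1-c_j-E_j)^{-1},\qquad E_{j-1}=J_jc_j^{\epsilon_j}w_j-\eta_j .
\end{equation}
Here $J_1$ is the Jacobi-type fraction of \cite{DFK}. Next, define polynomials by
$a_1=1-c_1$, $b_1=1$ and
\begin{equation}\label{ab}
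a_j=(1-c_j)a_{j-1}-w_jb_{j-1},\qquad b_j=a_{j-1}+\eta_jb_{j-1}.
\end{equation}
This recursion is invertible over $A[t^{\pm1}]$, since it is equivalent to
\begin{equation}\label{ab2}
c_j^{\epsilon_j}w_jb_{j-1}=(1-c_j)b_j-a_j,\qquad a_{j-1}=b_j-\eta_jb_{j-1}.
\end{equation}
By induction, $a_j$ has degree $j$, constant term $1$ and invertible leading
coefficient, and $\deg b_j<j$.

The \emph{lower fractions} are $G_j=b_ja_j^{-1}$. We have $G_1=(1-c_1)^{-1}$. With
$K_j=a_{j-1}a_j^{-1}=(1-c_j-w_jG_{j-1})^{-1}$, the three cases read
\begin{equation}\label{table}
\begin{array}{c|ccc}
&\epsilon_j=0&\epsilon_j=1&\epsilon_j=-1\\ \hline
E_{j-1}&J_jw_j&(1+J_jc_j)w_j&(J_j-1)c_j^{-1}w_j\\
G_j&K_j&1+c_jK_j&c_j^{-1}(K_j-1)
\end{array}
\end{equation}
We define two-sided sequences by
$$\sum_nE_{j,n}t^n=E_j^+-E_j^-,\qquad\sum_nG_{j,n}t^n=G_j^+-G_j^- .$$

\begin{lemma}\label{pos}
We have
$$E_j^+\in tA[[t]],\quad E_j^-\in A[[t^{-1}]],\quad
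G_j^+\in A[[t]],\quad G_j^-\in t^{-1}A[[t^{-1}]].$$
For free weights, $E_{j,n}$ and $G_{j,n}$ are sums of distinct words of total degree
$n$. The words of $G_{j,n}$ involve only $y_1,\dots,y_{2j-1}$. Those of $E_{j,n}$ have
the form $g\,y_{2j}$, where $g$ involves only $y_{2j+1},\dots,y_{2r+1}$. The coefficients
of $J_j^+$ and $-J_j^-$ are positive as well.
\end{lemma}

\begin{proof}
We use descending induction for $E_j$ and ascending induction for $G_j$. Let $X$ stand
for $E_j$ in the first case, and for $w_jG_{j-1}$ (or $0$, if $j=1$) in the second. Put
$c=c_j$ and $I=(1-c-X)^{-1}$. By induction $X^+\in tA[[t]]$ and $X^-\in A[[t^{-1}]]$, so
$$I^+=\sum_{l\ge0}(c+X^+)^l,\qquad -I^-=\sum_{l\ge0}\big(c^{-1}(1-X^-)\big)^lc^{-1}.$$
For free weights $X^+$ and $-X^-$ are positive, and hence so are these two series. Each
of their terms is a product $c^{k_0}x_1c^{k_1}\cdots x_lc^{k_l}$, where the $x_p$ are
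terms of $X^+$ or of $-X^-$, and each such product occurs at most once. The word $x_p$
does not involve $y_{2j-1}$. It contains exactly one letter $y_{2j}$, at its end, or
exactly one letter $y_{2j-2}$, at its beginning. The product therefore determines its
factors, and the words obtained are distinct.

Now consider the terms $\pm1$ in \eqref{table}. In $I^+-1$, $1+I^-c$ and $1+cI^-$ this
term cancels the term $l=0$. In $I^--1$, $1+I^+c$ and $1+cI^+$ it has the same sign as
the rest, and a degree which the rest does not contain. This gives the stated orders and
signs. The degree of a word equals its power of $t$, because $t$ enters only through the
products $ty_l$.
\end{proof}

\subsection{From weights to Wronskians and back}
Put
$$\beta_1=J_1\,t^{m_1+1}y_1\rho,\qquad \beta_j=J_jc_j^{\epsilon_j}w_j\beta_{j-1},\qquad
\alpha_j=E_j\beta_j,\qquad R=\beta_1^+-\beta_1^- .$$
Since $J_j^+=1+O(t)$ and $J_j^-=-c_j^{-1}+O(t^{-2})$, we have
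\begin{equation}\label{orders}
\ord\beta_j^+=m_j+j,\qquad\deg\beta_j^-=m_j,
\end{equation}
with invertible extreme coefficients. That of $\beta_j^+$ is the word $\kappa_j$ given by
$\kappa_1=y_1\rho$ and $\kappa_j=y_{2j-1}^{\epsilon_j}y_{2j-2}\kappa_{j-1}$. In particular
$R_{m_1}=\rho$, and
$$\sum_{n\ge0}t^nR_{m_1+n}R_{m_1}^{-1}=1+tJ_1^+y_1,$$
which is the generating function $F_\bm(t)$ of \cite{DFK}. For free weights, Lemma
\ref{pos} shows that $R_n$ is positive for every $n\in\Z$.

By \eqref{E}, the pairs $(\alpha_j,\beta_j)$ satisfy \eqref{ab2}, and
\begin{equation}\label{bottom}
\alpha_1=a_1\beta_1-t^{m_1+1}y_1\rho .
\end{equation}
Hence $a_jR=\alpha_j^+-\alpha_j^-$ and $b_jR=\beta_j^+-\beta_j^-$. It follows that
$a_{r+1}R=0$, and that for $1\le j\le r+1$
\begin{equation}\label{gap}
\begin{aligned}
&(a_jR)_v=0\quad(m_j<v\le m_j+j),\qquad (b_jR)_v=0\quad(m_j<v<m_j+j),\\
&(b_jR)_{m_j}\ \text{ and }\ (b_jR)_{m_j+j}\ \text{ are invertible.}
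\end{aligned}
\end{equation}

\begin{lemma}\label{border}
Let $R$ be any sequence, and let $b$ be a polynomial of degree less than $j$ with
$(bR)_v=0$ for $m<v<m+j$. Assume that $H_{j-1,m+1}$ and the coefficient of $t^{j-1}$ in
$b$ are invertible, or that $H_{j-1,m}$ and $b(0)$ are invertible. Then $H_{j,m}$ is
invertible if and only if $(bR)_m$ is, and $H_{j,m+1}$ is invertible if and only if
$(bR)_{m+j}$ is.
\end{lemma}

\begin{proof}
Replace the last, respectively the first, vector of the basis $1,t,\dots,t^{j-1}$ by $b$.
Both matrices become block triangular, with the indicated blocks on the diagonal.
\end{proof}

Suppose that $H_{j-1,m_{j-1}}$ and $H_{j-1,m_{j-1}+1}$ are invertible. Then $b_j$ meets
the first assumption of the lemma for $m=m_j$ if $\epsilon_j\le0$, and the second if
$\epsilon_j=1$.

\begin{prop}\label{bij}
For every ring $A$, the map $(\rho,y_1,\dots,y_{2r+1})\mapsto R$ is a bijection from
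$(A^\times)^{2r+2}$ onto the set of solutions for which $H_x$ is invertible for all
$x\in\cC_\bm$.
\end{prop}

\begin{proof}
By \eqref{gap}, Lemma \ref{border} and induction, $H_{j,m_j}$ and $H_{j,m_j+1}$ are
invertible for all $j\le r+1$. So $R$ is a solution of the required kind.

Conversely, let $R$ be such a solution, and put $\rho=R_{m_1}$. We show that \eqref{gap}
holds for exactly one choice of invertible weights. For $j=1$ it says that
$y_1=R_{m_1+1}R_{m_1}^{-1}$. Assume it holds for $j-1$, and write $m=m_{j-1}$,
$f=a_{j-1}R$, $g=b_{j-1}R$. Then $g_m$ and $g_{m+j-1}$ are invertible. By Lemma
\ref{border} applied to $a_{j-1}$, the element $f_m$ is invertible if $\epsilon_j\le0$,
and $f_{m+j}$ is invertible if $\epsilon_j\ge0$. By \eqref{ab}, all but two of the
vanishing conditions for $j$ hold automatically. The remaining two are
$$\begin{array}{lll}
\epsilon_j=0:&y_{2j-2}\,g_{m+j-1}=f_{m+j},&y_{2j-1}f_m=-y_{2j-2}\,g_m;\\[2pt]
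\epsilon_j=1:&y_{2j-2}\,g_{m+j-1}=f_{m+j},&y_{2j-1}f_{m+j}=(b_jR)_{m+j+1};\\[2pt]
\epsilon_j=-1:&\eta_j\,g_m=-f_m,&y_{2j-1}(b_jR)_{m-1}=f_m.
\end{array}$$
Here we used $a_j=b_j-c_ja_{j-1}$ for $\epsilon_j=1$, and $a_j=a_{j-1}-c_jb_j$ for
$\epsilon_j=-1$. In each case the first equation fixes $b_j$ and gives the required gap in
$b_jR$. The two coefficients bordering this gap are invertible by Lemma \ref{border}. The
second equation then completes the determination of $y_{2j-2}$ and $y_{2j-1}$, and both
are invertible.

It remains to check that the sequence $R'$ built from these weights is $R$. Let
$I_j=[m_j-j+1,m_j+j]$. These intervals are nested. On $I_j$ the difference $R-R'$
satisfies the recurrence $a_j$, of order $j$ and with invertible extreme coefficients. It
vanishes at $m_1$, hence successively on $I_1,\dots,I_{r+1}$. Finally $a_{r+1}R=0$.
Indeed, since $H_{r+1,m_r}$ is invertible, \eqref{gap} forces $a_{r+1}$ to be the
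polynomial $a$ in the definition of a solution. Thus $R=R'$.
\end{proof}

\subsection{The Laurent rings}\label{rings}
Let $\cA$ be the free skew field over $\C$ on $R_0,\dots,R_{2r+1}$. Its elements are
rational expressions, two of which are identified when they agree on generic matrices of
every size. The generators extend to a solution over $\cA$. Each $H_{i,n}$ with
$i\le r+1$ is invertible over $\cA$, because it is invertible for a generic complex
solution.

Proposition \ref{bij} now gives weights $y_j(\bm)\in\cA$ for every $\bm$. By uniqueness
they are the weights of \cite{DFK}. The same proposition identifies the weights in
$GL_N(\C)^{2r+2}$ with a Zariski open set of matrix solutions. A non-zero element of the
group algebra of a free group acts non-trivially in some finite-dimensional
representation. Hence $R_{m_1}$ and the $y_j(\bm)$ generate a copy of $\cL_\bm$ in $\cA$.

Let $\cU\subset\cA$ be the algebra generated by $R_0,\dots,R_{2r+1}$ and the entries of
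$H_{r+1,r}^{-1}$ and $H_{r+1,r+1}^{-1}$. Applying Proposition \ref{bij} to subrings of
$\cA$, we obtain:

\begin{cor}\label{gen}
$\cL_\bm$ is generated by $\cU$ and the entries of the matrices $H_x^{-1}$,
$x\in\cC_\bm$.
\end{cor}

\section{Paths and quasi-determinants at all nodes}\label{sec3}

\subsection{The linear problem seen from the node $j$}
In this subsection the weights lie in an arbitrary ring $A$. Let $M=A[t^{\pm1}]^2$. Given
$1\le j\le r+1$, we attach to $(\xi,\zeta)\in M$ the three series
\begin{equation}\label{three}
p=\xi a_j+\zeta b_j=(\xi+\zeta G_j^\pm)a_j,\qquad
\sigma^\pm=\xi\alpha_j^\pm+\zeta\beta_j^\pm=(\zeta+\xi E_j^\pm)\beta_j^\pm .
\end{equation}
They satisfy $pR=\sigma^+-\sigma^-$. The pairs $(a_j,b_j)$ and $(\alpha_j,\beta_j)$ obey
the same invertible recursion. So changing $j$ amounts to changing coordinates on $M$. By
\eqref{bottom}, there are also coordinates $(p,q)$ on $M$ in which
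$\sigma^\pm=p\beta_1^\pm-q$.

For a point $(i,n)$, consider the $A$-submodules
$$\Lambda^+=\{\ord p\ge0,\ \ord\sigma^+\ge n+i\},\qquad
\Lambda^-=\{\deg p<i,\ \deg\sigma^-<n\}.$$
We shall describe $\Lambda^\pm$ in several ways as the kernel of a surjective map
$\Theta^\pm$, which lists the coefficients required to vanish. Surjectivity will always be
clear, since each description is triangular. For any such description, the map
$(\Theta^+,\Theta^-)$ has kernel $\Lambda^+\cap\Lambda^-$ and cokernel
$M/(\Lambda^++\Lambda^-)$. If some of its components form a surjective map, we may
\emph{impose} them, that is, restrict the other components to their common kernel. This
changes neither the kernel nor the cokernel.

In the coordinates $(p,q)$, impose $p_u=0$ for $u\notin[0,i)$, then $\sigma^+_v=0$ for
$v<n+i$ and $\sigma^-_v=0$ for $v\ge n+i$. This determines $q$ in terms of $p$. The
components left are $\sigma^-_v=-(pR)_v$ for $n\le v<n+i$. Hence
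\begin{equation}\label{kc}
\ker H_{i,n}\cong\Lambda^+\cap\Lambda^-,\qquad
\coker H_{i,n}\cong M/(\Lambda^++\Lambda^-).
\end{equation}

Now fix $j$, drop it from the notation for $E$ and $G$, and put
$$d=i-j,\qquad k=n-m_j-1,\qquad h=k+d+1 .$$
By \eqref{orders} and \eqref{three},
\begin{equation}\label{lat}
\begin{aligned}
\Lambda^+&=\{\ord(\xi+\zeta G^+)\ge0,\ \ \ord(\zeta+\xi E^+)\ge h\},\\
\Lambda^-&=\{\deg(\xi+\zeta G^-)<d,\ \ \deg(\zeta+\xi E^-)\le k\}.
\end{aligned}
\end{equation}

\begin{prop}\label{reduce}
\emph{(a)} Let $1\le j\le r$, and let $\delta$ be the distance from $n$ to
$\{m_j,m_j+1\}$. If $\delta\ge|d|$, then $H_{i,n}$ has the same kernel and cokernel as a
$\delta\times\delta$ matrix whose entries are sums of terms $1$, $E_u$, $G_v$, $E_uG_v$,
$G_vE_u$. For $d=0$ this matrix is the identity plus a matrix of sums of terms $E_uG_v$.

\emph{(b)} For $j=r+1$ and any $n$, the matrix $H_{i,n}$ has the same kernel and cokernel
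as $(G_{m_r-n-u+v})_{0\le u,v<r+1-i}$.
\end{prop}

\begin{proof}
For (b) we have $E=0$. Then \eqref{lat} has the same form as the description of
$\Lambda^\pm$ in the coordinates $(p,q)$, with $(\zeta,-\xi,G^\pm)$ in place of
$(p,q,\beta_1^\pm)$. The argument for \eqref{kc} gives the matrix $(G_{u-v})$ with rows
$h\le v\le k$ and columns $d\le u<0$, as claimed.

For (a) we use, for both signs, the identities
$$\xi+\zeta G=\xi(1-EG)+(\zeta+\xi E)G,\qquad
\zeta+\xi E=\zeta(1-GE)+(\xi+\zeta G)E .$$
By Lemma \ref{pos}, right multiplication by $1-EG$ or $1-GE$ preserves the order at
$t=0$ and the degree at $t=\infty$.

Suppose first that $n>m_j$, so that $\delta=k\ge|d|$. The identities show that in
\eqref{lat} the first condition for $\Lambda^+$ may be replaced by $\ord\xi\ge0$, and the
second condition for $\Lambda^-$ by $\deg\zeta\le k$. Impose these. Among the remaining
components are now $\zeta_v$ for $v\le0$ and $\xi_u$ for $u\ge k$, and we impose them too.
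We are left with the unknowns $\xi_u$ $(0\le u<k)$ and $\zeta_v$ $(0<v\le k)$, and the
components
\begin{equation}\label{east}
\begin{aligned}
Z_v&=\zeta_v+\textstyle\sum_{u<v}\xi_uE_{v-u}&&(0<v\le k+d),\\
X_u&=\xi_u-\textstyle\sum_{v>u}\zeta_vG_{u-v}&&(d\le u<k).
\end{aligned}
\end{equation}
Unknowns outside their range are read as $0$.

Suppose next that $n\le m_j$, so that $\delta=-k-1\ge|d|$. Now the second condition for
$\Lambda^+$ may be replaced by $\ord\zeta\ge h$, and the first condition for $\Lambda^-$ by
$\deg\xi<d$. Impose these, and then $\xi_u=0$ for $u<h$ and $\zeta_v=0$ for $v\ge d$. We
are left with unknowns $\xi_u,\zeta_v$ indexed by the $\delta$ integers of $[h,d)$, and the
components
\begin{equation}\label{west}
\begin{aligned}
Z_v&=\zeta_v-\textstyle\sum_{u\ge v}\xi_uE_{v-u}&&(k<v<d),\\
X_u&=\xi_u+\textstyle\sum_{v\le u}\zeta_vG_{u-v}&&(h\le u<0).
\end{aligned}
\end{equation}

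In both cases, if $d\ge0$, each unknown $\zeta_v$ has its own component $Z_v$. Imposing
these eliminates $\zeta$. There remain $d$ components $\pm\sum\xi_uE_{v-u}$ and $\delta-d$
components $\xi_{u'}+\sum\xi_uE_{v-u}G_{u'-v}$. If $d<0$, each unknown $\xi_u$ has its own
component $X_u$, and we eliminate $\xi$ instead. There remain $|d|$ components
$\pm\sum\zeta_vG_{u-v}$ and $\delta-|d|$ components
$\zeta_{v'}+\sum\zeta_vG_{u-v}E_{v'-u}$. Changing the signs of some columns completes the
proof.
\end{proof}

\subsection{Positive Laurent matrices}
We return to free weights.

\begin{thm}\label{matrix}
Over $\cL_\bm$, the matrix $H_{i,n}$ is equivalent to a matrix of size $s_\bm(i,n)$ whose
entries are positive Laurent polynomials.
\end{thm}

\begin{proof}
The matrix $H_{i,n}$ is injective, being invertible over $\cA$. So every square matrix with
the same kernel and cokernel is equivalent to it. If $s_\bm(i,n)=i$, take $H_{i,n}$ itself.
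If $s_\bm(i,n)=r+1-i$, use Proposition \ref{reduce}(b).

Otherwise, let $\delta_j$ be the distance from $n$ to $\{m_j,m_j+1\}$. Among the indices
$j\in[1,r]$ that minimize $\max(|i-j|,\delta_j)$, choose one closest to $i$. Then
$\delta_j\ge|i-j|$. Indeed, moving $j$ one step towards $i$ changes $\delta_j$ by at most
$1$, so if $\delta_j<|i-j|$ it would give a closer minimizer. Hence
$\delta_j=s_\bm(i,n)$, and Proposition \ref{reduce}(a) applies. The entries are positive by
Lemma \ref{pos}.
\end{proof}

\begin{example}
For $j=i$ and $k=n-m_i-1\ge0$, the system \eqref{east} gives
$$H_{i,n}\ \sim\ \Big(\delta_{uu'}+\sum_{\max(u,u')<v\le k}E_{i,v-u}\,G_{i,u'-v}
\Big)_{0\le u,u'<k}.$$
For a flat path and $k=1$ this is the exchange binomial $1+y_{2i}y_{2i-1}^{-1}$. For $r=3$
and $i=k=2$ it is \eqref{ex}. At the last node, $H_{r,n}\sim G_{r+1,m_r-n}$ is a sum of
distinct words for every $n\in\Z$.
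\end{example}

\subsection{A non-commutative Lindstr\"om--Gessel--Viennot formula}
Fix $1\le i\le r$. We regard a word of $E_{i,n}$ as an excursion above the node $i$ of
duration $n$, and a word of $G_{i,n}$ as an excursion below it. Negative durations are
allowed. We join such excursions alternately into a single path, which changes its
direction in time at each junction.

\begin{defn}
A \emph{zigzag} from $0$ to $K\in\Z$ is a sequence of integers
$0=u_0,v_0,u_1,v_1,\dots,u_l,v_l=K$, with $l\ge0$, subject to the following conditions.
\begin{itemize}
\item If $K>0$, then $u_0<v_0>u_1<v_1>\cdots<v_l$, and all terms but the first and the
last lie in $[1,K-1]$.
\item If $K\le0$, then $u_0\ge v_0\le u_1\ge v_1\le\cdots\ge v_l$, and all terms lie in
$[K,0]$.
\end{itemize}
\end{defn}

Let $\widehat\cL$ be the ring of formal linear combinations of words which contain, for
every $e$, only finitely many words of degree less than $e$ in $y_{2i}$.

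\begin{thm}\label{lgv}
For every $n\in\Z$, the matrix $H_{i,n-1}$ is invertible over $\widehat\cL$, and
\begin{equation}\label{zig}
\Delta_{i+1,n}=\sum(-1)^l\,E_{i,v_0-u_0}\,G_{i,u_1-v_0}\,E_{i,v_1-u_1}\cdots
G_{i,u_l-v_{l-1}}\,E_{i,v_l-u_l}\ \kappa_i ,
\end{equation}
where the sum is over the zigzags from $0$ to $n-m_i$. When the products are expanded, no
word occurs twice. Each word has degree $l+1$ in $y_{2i}$.
\end{thm}

\begin{proof}
Take $A=\widehat\cL$ and $j=i$. Each $E_u$ has degree $1$ in $y_{2i}$, and each $G_v$ has
degree $0$. So the matrix of Proposition \ref{reduce}(a) for $d=0$ is invertible, and
hence so is $H_{i,n-1}$.

Put $K=n-m_i$. Suppose that $(\xi,\zeta)\in M$ satisfies
\begin{equation}\label{cond}
\begin{aligned}
&\xi+\zeta G^+=1+O(t),&&\deg(\xi+\zeta G^-)\le0,\\
&\ord(\zeta+\xi E^+)\ge K,&&\deg(\zeta+\xi E^-)<K.
\end{aligned}
\end{equation}
By \eqref{three}, $p$ is then the polynomial of \eqref{delta}, and
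$\Delta_{i+1,n}=\sigma^+_{n+i}=(\zeta+\xi E^+)_K\,\kappa_i$.

If $K>0$, let $\xi_0=1$, and let the other non-zero coefficients be given by
$$\zeta_v=-\sum_{u<v}\xi_uE_{v-u},\qquad\xi_u=\sum_{v>u}\zeta_vG_{u-v}\qquad(0<u,v<K).$$
If $K\le0$, let the non-zero coefficients be given by
$$\zeta_v=\sum_{u\ge v}\xi_uE_{v-u},\qquad
\xi_u=\delta_{u,0}-\sum_{v\le u}\zeta_vG_{u-v}\qquad(K\le u,v\le0).$$
Both finite systems are solved by iteration, which converges in $\widehat\cL$. By Lemma
\ref{pos}, their solutions satisfy \eqref{cond}. In both cases
$(\zeta+\xi E^+)_K=\sum_u\xi_uE_{K-u}$. Substituting the iterated solution gives
\eqref{zig}.

Finally, remove $\kappa_i$ from a word of \eqref{zig} and cut the rest after each letter
$y_{2i}$. Each piece after the first is a word in $y_1,\dots,y_{2i-1}$, followed by a word
in $y_{2i+1},\dots,y_{2r+1}$, followed by $y_{2i}$. This recovers all the excursions, and
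their degrees recover the zigzag. By Lemma \ref{pos}, no word is repeated.
\end{proof}

\begin{example}
For $i=1$ and $n=m_1+3$, the zigzags are $0,3$ and $0,2,1,\dots,2,1,3$. Since
$G_{1,-1}=y_1^{-1}$, their sum is
$$\Delta_{2,n}=\big(E_{1,3}-E_{1,2}(y_1+E_{1,1})^{-1}E_{1,2}\big)\,y_1R_{m_1}.$$
\end{example}

\section{Irreducibility and optimality}\label{sec4}

\subsection{Singular Wronskians}
The next lemma produces solutions for which $H_{i,n}$ has large corank, while prescribed
distant Wronskians stay invertible.

\begin{lemma}\label{window}
Let $1\le s\le\min(i,r+1-i)$. Let $\Omega$ be a finite set of points $(i',n')$ with
$1\le i'\le r$ and $\max(|i-i'|,|n-n'|)\ge s$. There is a complex solution for which
$\dim\ker H_{i,n}\ge s$ and $H_x$ is invertible for all $x\in\Omega$.
\end{lemma}

\begin{proof}
Choose coprime $f,g\in\C[t]$ with non-zero constant terms, $\deg f=r+1-i-s$ and
$\deg g=i-s$. For generic $\lambda_0,\dots,\lambda_r\in\C$, put $P=\prod_l(t-\lambda_l)$ and
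$$R_v=\sum_{l=0}^r\frac{f(\lambda_l)}{g(\lambda_l)P'(\lambda_l)}\,\lambda_l^{\,n+i-1-v}.$$
This is a solution, because $PR=0$ and $H_{r+1,v}$ is a product of invertible Vandermonde
and diagonal matrices.

By Lagrange interpolation, $\sum_lz_l\lambda_l^u/P'(\lambda_l)=0$ for $0\le u<i'$ if and
only if the $z_l$ are the values of a polynomial of degree at most $r-i'$. So a polynomial
$p$ of degree less than $i'$ lies in $\ker H_{i',n'}$ if and only if
\begin{equation}\label{interp}
t^epf-qg\ \text{ vanishes at all the }\lambda_l,\qquad e=n+i-n'-i',
\end{equation}
for some polynomial $q$ of degree at most $r-i'$. For $(i',n')=(i,n)$ we may take $p=g\phi$
and $q=f\phi$ with $\deg\phi<s$. This gives $\dim\ker H_{i,n}\ge s$.

Now suppose that $t^epf=qg$ identically, with $p\ne0$. Then $p=g\phi$ and $q=t^ef\phi$,
where the support of $\phi$ lies in both
$$[\,0,\ s-1+i'-i\,]\qquad\text{and}\qquad[\,-e,\ s-1+i-i'-e\,].$$
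These intervals meet only if $|i-i'|<s$ and $|n-n'|<s$. For $(i',n')\in\Omega$, the $r+1$
Laurent polynomials $t^{e+u}f$ $(0\le u<i')$ and $t^ug$ $(0\le u\le r-i')$ are therefore
linearly independent. Their values at generic $\lambda_l$ form an invertible matrix, so
\eqref{interp} forces $p=0$.
\end{proof}

Write $\tau_{i,n}=\det H_{i,n}$ when the $R_n$ are complex $N\times N$ matrices. For $N=1$
these are, up to sign, the Wronskians that solve the recursion \eqref{Q} in \cite{DFK3},
with the boundary value $\tau_{r+1,n}$ left free.

\begin{prop}\label{irr}
For every $N$, $\tau_{i,n}$ is an irreducible polynomial in the entries of the matrices
$R_{n-i+1},\dots,R_{n+i-1}$. As functions of the weights in $GL_N^{2r+2}$, the $\tau_{i,n}$
with $1\le i\le r$ and $(i,n)\notin\cC_\bm$ are irreducible and pairwise coprime.
\end{prop}

\begin{proof}
For $i=1$ the first claim is the irreducibility of the generic determinant. For $i>1$ we
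have $\tau_{i,n}=\pm\tau_{i-1,n-1}\det\Delta_{i,n}$, and $\Delta_{i,n}-R_{n+i-1}$ does not
involve $R_{n+i-1}$. So $\tau_{i,n}$ is irreducible once $\tau_{i-1,n-1}$ is inverted. By
induction, it is an irreducible polynomial times a power of $\tau_{i-1,n-1}$. If $R_n=1$
and the other $R_v$ vanish, then $\tau_{i,n}=1$ and $\tau_{i-1,n-1}=0$. The power is
therefore zero.

By Proposition \ref{bij}, $GL_N^{2r+2}$ is an open subset of the affine space of any $2r+2$
consecutive terms. On it, $\tau_{i,n}$ is thus irreducible or a unit. Apply Lemma
\ref{window} with $s=1$ and $\Omega=\cC_\bm\cup\{(i',n')\}$, where $(i',n')\ne(i,n)$, and
take scalar matrices. This gives weights with $\tau_{i,n}=0$ and $\tau_{i',n'}\ne0$.
\end{proof}

\subsection{Factorization over free algebras}
A square matrix is \emph{full} if it does not factor through a smaller size. It is an
\emph{atom} if it is neither invertible nor a product of two non-invertible square
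matrices. Let $\cP$ be a finitely generated free algebra over $\C$. We use the following
known results.
\begin{itemize}
\item[(F1)] \cite[Chapters 2, 3 and 7]{Cohn} Over $\cP$, and over the group algebra of a
free group, submodules of free modules are free and have a well-defined rank. A square
matrix over $\cP$ is full if and only if it is invertible over the free skew field.
\item[(F2)] \cite[\S3.2]{Cohn} The cokernels of full matrices over $\cP$ are called torsion
modules. They form an abelian subcategory of the module category, in which every object has
finite length. The simple objects are the cokernels of atoms. So a non-invertible full
matrix is a product of atoms, which are unique up to order and equivalence.
\item[(F3)] \cite[Theorem 2.9]{HKV} A matrix over $\cP$ is an atom if and only if its
determinant at generic $N\times N$ matrices is irreducible for all large $N$.
\item[(F4)] \cite[Theorem 2.12]{HKV} Let $X,Y$ be full matrices over $\cP$. If $Y$ is
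singular at every tuple of matrices where $X$ is singular, then each atomic factor of $X$ is
equivalent to a factor of $Y$.
\end{itemize}

For the rest of this section, $\cP\subset\cL_\bm$ is the free algebra on $R_{m_1}$ and the
weights, and $D$ is the diagonal matrix of these generators. Every square matrix $Z$ over
$\cL_\bm$ is equivalent to a matrix $\widetilde Z$ over $\cP$. To see this, make $Z$ linear
in the generators and their inverses by Higman's trick, and then remove each inverse by means
of
$$Z'+Z''x^{-1}\ \sim\ \begin{pmatrix}Z'&Z''\\-1&x\end{pmatrix}.$$

\begin{lemma}\label{atom}
If $\det Z$ is irreducible on $GL_N^{2r+2}$ for every $N$, then $Z$ is equivalent over
$\cL_\bm$ to an atom of $\cP$.
\end{lemma}

\begin{proof}
Factor $\widetilde Z$ into atoms. For each $N$, exactly one of them is singular somewhere on
$GL_N^{2r+2}$. It is the same one for all $N$, since a singular point for $N=1$ gives scalar
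singular points of every size. The other atoms are singular only where $D$ is. By (F4) and
(F2) each of them is equivalent to a generator, and so is invertible over $\cL_\bm$.
\end{proof}

\subsection{Uniqueness and the lower bound}

\begin{thm}\label{lower}
Let $s=s_\bm(i,n)>0$, and let $Z$ be a $z\times z$ matrix over $\cL_\bm$ which is invertible
over $\cA$.
\begin{enumerate}
\item If $\det Z$ equals $\tau_{i,n}$ up to a unit on $GL_N^{2r+2}$ for every $N$, then
$Z\sim H_{i,n}$.
\item If $\det Z$ vanishes wherever $\tau_{i,n}$ does, for every $N$, then $z\ge s$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{irr} and Lemma \ref{atom}, $H_{i,n}$ is equivalent to an atom $\pi$ of
$\cP$. This atom is not invertible over $\cL_\bm$.

In case (1), $Z$ is likewise equivalent to an atom $\pi'$, and $\pi'\oplus D$ is singular
wherever $\pi$ is. By (F4) and (F2), $\pi$ is equivalent to $\pi'$ or to a generator. The
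second possibility is excluded.

In case (2), the full matrix $\widetilde Z\oplus D$ is singular wherever $\pi$ is. By (F4),
$\widetilde Z\oplus D=U\pi''V$ with square factors and $\pi''\sim\pi$. All three factors are
invertible over $\cA$, hence injective over $\cL=\cL_\bm$. Take cokernels over $\cL$. Right
multiplication by $V$ embeds $T=\coker(U\pi'')$ into
$\coker(\widetilde Z\oplus D)\cong\cL^z/\cL^zZ$. The preimage $I$ of $T$ in $\cL^z$ is free by
(F1). Compare the two free resolutions of $T$,
$$0\to\cL^zZ\to I\to T\to0,\qquad 0\to\cL^\nu\xrightarrow{\ U\pi''\ }\cL^\nu\to T\to0 .$$
Schanuel's lemma shows that $I$ has rank $z$. So $T$ is generated by $z$ elements, and so is
its quotient $\coker\pi''\cong\coker H_{i,n}$. Therefore $H_{i,n}$ has corank at most $z$ for
all non-zero complex weights. Lemma \ref{window} with $\Omega=\cC_\bm$, together with
Proposition \ref{bij}, gives such weights with corank at least $s$.
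\end{proof}

Theorems \ref{lgv}, \ref{matrix}, \ref{lower} and Proposition \ref{irr} together prove
Theorem \ref{main}.

\begin{cor}
Let $2\le i\le r-1$, and let $(i,n)$ be at distance at least $2$ from $\cC_\bm$ in the sense
of \eqref{s}. Then no non-zero Laurent polynomial has determinant divisible by $\tau_{i,n}$
for all $N$. In particular, neither $\Delta_{i,n}$ nor $\Delta_{i+1,n+1}$ is a product of
Laurent polynomials and their inverses.
\end{cor}

\begin{proof}
The first claim is Theorem \ref{lower}(2) with $z=1$. For the second, the determinants of the
two quasi-Wronskians are $\pm\tau_{i,n}/\tau_{i-1,n-1}$ and $\pm\tau_{i+1,n+1}/\tau_{i,n}$.
By coprimality, $\tau_{i,n}$ would divide the determinant of the product of all the Laurent
polynomials used.
\end{proof}

\begin{remark}
For the quantum $Q$-system, $\Delta_{i,n}$ is a ratio of two cluster variables
\cite[Section 5]{DFK}. The corollary shows that this depends on the commutation relations and
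has no counterpart for free weights.
\end{remark}

\section{Application: the functions with the Laurent property}\label{sec5}

Following \cite{BHR}, one may view the intersection of the rings $\cL_\bm$ as a
non-commutative upper cluster algebra for this family of seeds. Two seeds suffice to compute
it. Let
$$\bm^-=(0,1,\dots,r-1),\qquad\bm^+=(2r,2r-1,\dots,r+1).$$

\begin{thm}\label{upper}
We have $\ \bigcap_\bm\cL_\bm=\cL_{\bm^-}\cap\cL_{\bm^+}=\cU$.
\end{thm}

\begin{proof}
By Corollary \ref{gen}, $\cU\subset\cL_\bm$ for all $\bm$. For the converse let
$\cP=\C\langle R_0,\dots,R_{2r+1}\rangle$, and put
$$\Sigma_0=\{H_{r+1,r},H_{r+1,r+1}\},\qquad
\Sigma_\pm=\Sigma_0\cup\{H_x:x\in\cC_{\bm^\pm}\}.$$
All these matrices have entries in $\cP$, and $\Sigma_+\cap\Sigma_-=\Sigma_0$. They are atoms
by Proposition \ref{irr} and (F3). They are pairwise inequivalent, because for $N=1$ the
polynomial $\tau_{i,n}$ has degree $i$, and weight $in$ when $R_v$ is given weight $v$.

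Let $f\in\cL_{\bm^-}\cap\cL_{\bm^+}$. Then $f=u_\pm X_\pm^{-1}v_\pm$, where $u_\pm$ is a row
over $\cP$, $v_\pm$ is a column over $\cP$, and $X_\pm$ is a block triangular matrix over
$\cP$ with diagonal blocks in $\Sigma_\pm\cup\{1\}$. Indeed, the elements of this form make up
a ring containing the generators of Corollary \ref{gen}. The composition factors of
$T_\pm=\coker X_\pm$ are cokernels of members of $\Sigma_\pm$.

The matrix
$$\begin{pmatrix}X_+&0&v_+\\0&X_-&-v_-\\u_+&u_-&0\end{pmatrix}$$
is singular over $\cA$. By (F1) it factors through one size less. So there are square matrices
$P,Q$, a row $p$ and a column $q$ over $\cP$ with
$$X_+\oplus X_-=PQ,\qquad(u_+,u_-)=pQ,\qquad\binom{v_+}{-v_-}=Pq .$$
The torsion module $W=\coker Q$ is a quotient of $T_+\oplus T_-$, and $w\mapsto wQ^{-1}q$
defines a homomorphism $\phi:W\to\cA/\cP$. The class $\omega\in W$ of $(u_+,0)$ is also the
class of $(0,-u_-)$, and $\phi(\omega)$ is the class of $f$.

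Thus $\omega$ lies in the intersection $W_0$ of the images of $T_+$ and $T_-$. By (F2), $W_0$
is a torsion module whose composition factors are cokernels of members of $\Sigma_0$. Hence
$W_0\cong\coker X_0$, where $X_0$ is block triangular with diagonal blocks in $\Sigma_0$. Lift
the images under $\phi$ of the generators of $\coker X_0$ to a column $\xi$ over $\cA$. Then
$X_0\xi$ has entries in $\cP$, so $\xi$ has entries in $\cU$. Therefore $f\in\cU$.
\end{proof}

\section{Other non-commutative systems}\label{sec6}

One could give up the path model and look directly for a recursion in free scalar variables
$\bR_{i,n}$. A natural candidate from \cite[Section 4]{DFK} is
$$\bR_{i,n+1}\bR_{i,n}^{-1}\bR_{i,n-1}=\bR_{i,n}+\bR_{i+1,n}\bR_{i,n}^{-1}\bR_{i-1,n}.$$
For $r=1$ this is Kontsevich's recursion, which has the positive Laurent property \cite{DFKK}.
For $r\ge2$ it fails to be Laurent, and so does every reordering.

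\begin{prop}\label{nogo}
Let $r\ge2$, and consider a recursion $\bR_{i,n+1}=W_{i,n}+W'_{i,n}$. Here $W_{i,n}$ and
$W'_{i,n}$ are words in $\bR_{i,n-1},\bR_{1,n},\dots,\bR_{r,n}$, in any number of further free
coefficients, and in their inverses. Suppose that they become $R_{i,n}^2/R_{i,n-1}$ and
$R_{i+1,n}R_{i-1,n}/R_{i,n-1}$ when the variables commute and the coefficients equal $1$. Then
$\bR_{1,4}$ is not a Laurent polynomial in the free variables $\bR_{j,0},\bR_{j,1}$ and the
coefficients.
\end{prop}

\begin{proof}
Set the coefficients to $1$, and work in $B=\C[[\varepsilon]]\langle\langle X,Y\rangle\rangle$,
where $\varepsilon$ is central. By Magnus's theorem, $\beta=2(1+X)$ and $\gamma=1+Y$ generate a
free group. Fix $\lambda>0$. Below, formulas with a node larger than $r$ are to be omitted.
Take
$$\bR_{1,0}=\beta^2,\qquad\bR_{1,1}=\beta,\qquad\bR_{2,1}=(\varepsilon-1)\beta^2,\qquad
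\bR_{j,1}=1\quad(j\ge3).$$
These commute, so $\bR_{1,2}=\varepsilon$. Choose units $\bR_{j,0}\in B$ for $j\ge2$ so that
$$\bR_{2,2}=\gamma,\qquad\bR_{3,2}=\lambda,\qquad\bR_{j,2}=1\quad(j\ge4).$$
This can be done order by order. Indeed, at $X=Y=\varepsilon=0$ the commutative numerator
$R_{j,1}^2+R_{j+1,1}R_{j-1,1}$ is non-zero, and hence so is the derivative with respect to
$R_{j,0}$.

Central factors can be pulled out of any word. So the $\bR_{j,3}$ are units of $B$, and at
$\varepsilon=0$
$$\bR_{1,3}=w,\qquad\bR_{2,3}=-w',\qquad\bR_{3,3}=\lambda^2+\gamma,$$
while the others are positive numbers. Here $w\in\langle\beta,\gamma\rangle$ has exponent sums
$(-1,1)$ in $(\beta,\gamma)$, and $w'\in\langle\beta^2,\gamma\rangle$ has exponent sums
$(-2,2)$. Neither depends on $\lambda$.

We have $\bR_{1,4}=\varepsilon^{-1}(W+W')$, where $W,W'$ are words in the $\bR_{j,3}$. If
$\bR_{1,4}$ were a Laurent polynomial, this value would lie in $B$, and $W+W'$ would vanish at
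$\varepsilon=0$. The word $V=W'^{-1}W$ has exponent sums $(2,-1,0,\dots,0)$. So we would get
$V(w,w',1+\lambda^{-2}\gamma,1,\dots,1)=1$. Letting $\lambda\to\infty$ gives a non-trivial
relation between $w$ and $w'$ in a free group. They then generate a cyclic group, and the
exponent sums give $w'=w^2$.

Now pass to the free product $\langle\beta\mid\beta^2\rangle*\langle\gamma\rangle$. There
$w^2=w'=\gamma^2$. The centralizer of $\gamma^2$ is $\langle\gamma\rangle$, so $w$ is a power of
$\gamma$. This contradicts its odd exponent sum in $\beta$.
\end{proof}

\section{Conclusion: matrices as cluster variables}

With free weights, the positive Laurent property of \cite{DFK} holds at every node and at every
time, once cluster variables are allowed to be matrices. These matrices are irreducible, they
are determined by their block determinants, and their least size is \eqref{s}. The
quasi-Wronskians are the zigzag sums \eqref{zig}. Such a sum is necessarily infinite unless
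$(i,n-1)\in\cC_\bm$, since otherwise its determinant has a pole along $\tau_{i,n-1}=0$.

We have treated only the seeds indexed by Motzkin paths, as in \cite{DFK}. Proposition
\ref{nogo} does not cover exchange relations with more than two terms, or those involving the
other variables at time $n-1$. We also do not know which quotients of the free group of weights,
beyond those of the $T$-system and the quantum $Q$-system, admit scalar variables at all nodes.

\end{document}
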